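# A short elementary proof that plane graphs split into two face-hitting dominating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francis, Illickan, Jose and Rajendraprasad proved that the vertices of a plane graph without isolated vertices, loops or 2-faces can be partitioned into two sets that are both dominating and face-hitting. Their proof uses the Four Color Theorem, and a later proof by Biedl uses Petersen's matching theorem. Both need a carefully constructed supergraph. We give a one-page proof that uses none of these tools. The main observation is that if a 2-coloring has the most bichromatic edges among those with no monochromatic face, then both of its color classes are dominating.

## 1. Introduction

Graphs are finite and nonempty. They may be disconnected and, unless called simple, may have parallel edges. The *length* of a face of a plane graph is the total length of its boundary walks, and a *2-face* is a face of length 2. A vertex set $S$ is *dominating* if every vertex outside $S$ has a neighbor in $S$. It is *face-hitting* if it contains a boundary vertex of every face, including the outer face.

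**Theorem** (Francis, Illickan, Jose and Rajendraprasad [1]). *Let $G$ be a plane graph without isolated vertices, loops or 2-faces. Then $V(G)$ can be partitioned into two sets, each of which is dominating and face-hitting.*

### Previous proofs

A partition into two dominating sets is easy to find, and the existence of a partition into two face-hitting sets is classical [3, 4]. The content of the theorem is that one partition does both. I know of two proofs.

* **Francis et al. [1]** call a vertex *happy* if it lies in a triangle that uses two of its original edges. They choose an extremal plane supergraph and show, by shifting unhappiness along paths, that at most one vertex is unhappy. They then apply the Four Color Theorem. Pendant vertices and disconnected graphs need further arguments.
* **Biedl [2]** avoids the Four Color Theorem and obtains a linear-time algorithm. She uses an ear decomposition to triangulate a 2-connected plane graph so that all vertices but one are happy. She then applies Petersen's theorem, with a prescribed edge, to the dual. Further arguments handle 2-faces of blocks and combine the blocks.

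### What is new

The contribution of this note is a simpler proof of the full theorem. The new step is Lemma 1: *any* partition into two face-hitting sets can be made dominating by moving one vertex at a time. This replaces the whole construction of happy vertices, which is the main work in both earlier proofs. It also makes all reductions on connectivity and degrees unnecessary. The argument is the folklore one that gives a locally maximum cut. The point is that the moves needed for domination never spoil a face.

What remains is the classical statement about faces alone. To keep the proof self-contained, we derive it from a short induction (Lemma 2). The only outside facts used are basic ones about plane drawings, such as the Jordan curve theorem and the fact that a simple plane graph on at least three vertices extends to a simple triangulation.

I claim no novelty for Lemma 2. It follows from the Four Color Theorem. It also follows from matching theory by splitting along separating triangles, as in Karpiński and Piecuch [5]. The vertex identification in our proof is the planar dual of Frink's reduction for cubic graphs [6]. The idea of reducing next to a prescribed edge comes from Biedl, Bose, Demaine and Lubiw [7].

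## 2. The proof

A *coloring* makes each vertex red or blue. An edge, triangle or face is *monochromatic* if all its vertices have the same color, and *bichromatic* otherwise. We need a coloring in which every face is bichromatic and every vertex has a neighbor of the other color. Its two color classes are then the required sets.

A plane graph without loops or isolated vertices has the following property.

> $(*)$ If a vertex $v$ lies on a face $f$, then so does some neighbor $u\ne v$ of $v$.

Indeed, $v$ is not isolated, so some edge at $v$ borders $f$, and this edge is not a loop.

**Lemma 1.** *Let $G$ be a plane graph without loops or isolated vertices. Suppose that $G$ has a coloring in which every face is bichromatic, and take such a coloring with the most bichromatic edges. Then every vertex has a neighbor of the other color.*

*Proof.* Suppose that a vertex $v$ has the same color as all its neighbors. Change the color of $v$. Every face containing $v$ is now bichromatic by $(*)$, and the other faces are unaffected. All edges at $v$ change from monochromatic to bichromatic, and the other edges are unaffected. Since $v$ is not isolated, this contradicts maximality. ∎

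**Lemma 2.** *Let $abc$ be a triangle in a simple planar graph $H$. Every bichromatic coloring of $abc$ extends to a coloring of $H$ in which every triangle is bichromatic.*

*Proof.* We use induction on $n=|V(H)|$. By symmetry, let $a,b$ be red and $c$ blue. If $n\le4$, color the remaining vertex, if any, blue. Now let $n\ge5$. Adding edges destroys no triangle, so we may assume that $H$ is a simple plane triangulation. Call a triangle *separating* if it has vertices both inside and outside it.

*Case 1: $H$ has a separating triangle $S$.* Let $H_1$ and $H_2$ be the two subgraphs induced by $S$ together with the vertices on one side of $S$. Both have fewer than $n$ vertices, and every triangle of $H$ lies in one of them. Say $abc$ lies in $H_1$. By induction, extend the coloring of $abc$ to $H_1$. This makes $S$ bichromatic, so by induction we can extend the coloring of $S$ to $H_2$.

*Case 2: $H$ has no separating triangle.* Then every triangle bounds a face. The neighbors of $c$, in their order around $c$, form a cycle. This cycle has length at least four, since otherwise it would be a triangle separating $c$ from the other $n-4$ vertices. As $abc$ bounds a face, the cycle has four distinct consecutive vertices $b,a,x,y$. The vertices $a$ and $y$ are not adjacent, since otherwise the triangle $cay$ would separate $x$ from $b$.

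Delete the edge $cx$, identify $y$ with $a$ across the resulting face $caxy$, and discard duplicate edges. This gives a simple planar graph $H'$ on $n-1$ vertices that still contains the triangle $abc$. By induction, extend the coloring of $abc$ to $H'$. Use the same colors in $H$, so that $a$ and $y$ are both red.

A triangle of $H$ that does not use the edge $cx$ becomes a triangle of $H'$ with the same colors, so it is bichromatic. The only triangles that use $cx$ are the two faces $cax$ and $cxy$. Each contains the blue vertex $c$ and one of the red vertices $a,y$. ∎

*Proof of the Theorem.* Every face $f$ of $G$ has at least three distinct vertices. Indeed, it has at least two by $(*)$. If it had exactly two, its boundary would consist of one or more edges joining them. Every face of such a graph has length 2, so $f$ would be a 2-face.

In each face of $G$, draw a triangle on three of its vertices. To do this, join an interior point of the face to the three vertices by non-crossing arcs, and draw the sides of the triangle alongside these arcs. Triangles drawn in different faces do not cross. After discarding duplicate edges, they therefore form a simple planar graph $H$ on $V(G)$.

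By Lemma 2, there is a coloring in which all these triangles are bichromatic. In this coloring every face of $G$ is bichromatic. Lemma 1 now gives the required coloring. ∎

## 3. Remarks

These remarks are not needed for the proof.

**One pass suffices.** The move in Lemma 1 never makes a bichromatic edge monochromatic. So once a vertex has a neighbor of the other color, it keeps one. Hence no maximization is needed: visit each vertex once, and change its color if it currently agrees with all its neighbors. This takes linear time. The graph $H$ can be built from the face boundaries in linear time, and a simple planar graph can be 2-colored without monochromatic triangles in linear time [5]. We thus recover Biedl's linear running time for the Theorem.

**Loops and small faces.** Biedl [2] also treats connected plane graphs on at least two vertices with loops and small faces allowed, where only the faces with at least three vertices must be hit. In a connected plane graph every face boundary is connected, so $(*)$ holds for these faces. Our proof therefore gives this version too: consider only these faces, and ignore loops when counting edges and neighbors.

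**A list version.** Thomassen [8] proved that if each vertex of a simple planar graph has a list of two colors, then the vertices can be colored from their lists with no monochromatic triangle. Use this in place of Lemma 2. In Lemma 1, maximize the number of non-monochromatic edges, and move $v$ to the other color on its list. It follows that every graph in the Theorem can be colored from arbitrary lists of size two so that no face and no closed neighborhood is monochromatic.

**Other surfaces.** Lemma 1 uses the embedding only through $(*)$. So on any surface, an embedded graph without loops or isolated vertices splits into two face-hitting dominating sets if and only if it splits into two face-hitting sets.
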